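\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Vor}{Vor}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Exact Distance Oracles of Subquadratic Size\\ for Planar Digraphs with a Failed Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a directed planar graph with $n$ vertices can be stored in
$O(n^{3/2}\log^2 n)$ space such that, for any three vertices $s$, $t$ and $f$,
the length of a shortest path from $s$ to $t$ that avoids $f$ is reported
in $O(\log^5 n)$ time. The arcs may have real lengths, as long as no cycle is negative.
For polylogarithmic query time, the previous oracles for planar digraphs
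used quadratic space, just like those for arbitrary graphs.
Our result answers a question of Charalampopoulos, Mozes and Tebeka.
More generally, for each $q\in[1,\sqrt n]$ we obtain size $\tilde O(n^{3/2}/q)$
and query time $\tilde O(q)$. The previous bound on the size was $n^{2+o(1)}/q^2$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a directed graph with $n$ vertices, real arc lengths and no negative cycle.
We write $d(s,t)$ for the distance from $s$ to $t$.
Suppose that a vertex $f$ of $G$ fails. A \DEF{replacement path} for $(s,t,f)$
is a shortest path from $s$ to $t$ in $G-f$. Its length is
\[
	d_f(s,t) ~:=~ d_{G-f}(s,t),
\]
where we set $d_f(s,t)=\infty$ if there is no such path or if $f\in\{s,t\}$.
An \DEF{oracle for one failure}, also known as a distance sensitivity oracle,
is a data structure that receives $s$, $t$ and $f$ and returns $d_f(s,t)$.

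For arbitrary graphs, Demetrescu, Thorup, Chowdhury and Ramachandran~\cite{DTCR08}
give an oracle of size $O(n^2\log n)$ with constant query time,
and Bernstein and Karger~\cite{BK09} show how to construct such an oracle efficiently.
In that generality quadratic size is needed, even when nothing fails.

For planar graphs without failures one can do much better.
Cabello~\cite{Cabello19} introduced additively weighted Voronoi diagrams in the pieces
of a planar graph to compute the diameter in subquadratic time.
The same diagrams soon gave exact distance oracles with polylogarithmic query time
and size $O(n^{5/3})$~\cite{CDW17}, then $O(n^{3/2})$~\cite{GMWW18},
and finally $n^{1+o(1)}$~\cite{JACM23}.
Recently, Mozes and Prigan~\cite{MP26} have made the construction time almost linear as well.

This progress did not carry over to a failed vertex.
Baswana, Lath and Mehta~\cite{BLM12} give an oracle for planar digraphs
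of size $\tilde O(n^{3/2})$ with query time $\tilde O(\sqrt n)$.
Charalampopoulos, Mozes and Tebeka~\cite{CMT22} obtain, for each $q\in[1,\sqrt n]$,
size $n^{2+o(1)}/q^2$ and query time $\tilde O(q)$.
When the query time is polylogarithmic, this is no better than the bound for arbitrary graphs.
They ask whether one failure can be handled in $\tilde O(1)$ time with an oracle of size $o(n^2)$.
We show that it can.

\begin{theorem}
\label{thm:main}
	Let $G$ be a planar digraph with $n$ vertices, real arc lengths and no negative cycle.
	There is a data structure of size $O(n^{3/2}\log^2 n)$ that,
	given any vertices $s$, $t$ and $f$, returns $d_f(s,t)$ in $O(\log^5 n)$ time.
	It can be constructed in $\tilde O(n^{5/2})$ expected time.
\end{theorem}

Our method also gives a trade-off between space and query time.
It improves the size in~\cite{CMT22} by a polynomial factor whenever
$q\le n^{1/2-\varepsilon}$, for any fixed $\varepsilon>0$.

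\begin{theorem}
\label{thm:tradeoff}
	Let $G$ be as in Theorem~\ref{thm:main} and let $q\in[1,\sqrt n]$.
	There is a data structure of size $\tilde O(n^{3/2}/q)$ that
	returns $d_f(s,t)$ in $\tilde O(q)$ time.
	It can be constructed in $\tilde O(n^{5/2}/q)$ expected time.
\end{theorem}

The theorems are proved in Sections~\ref{sec:together} and~\ref{sec:tradeoff}, respectively.

\paragraph{Related work.}
For a fixed source in a planar digraph, Baswana, Lath and Mehta~\cite{BLM12} achieve
near-linear size and polylogarithmic query time.
Using their structure for each source again takes quadratic space.
For arbitrary sources, near-linear size is known for weaker queries.
Italiano, Karczmarz and Parotsidis~\cite{IKP21} handle reachability after one failure,
and Boneh et al.~\cite{BCGMW25} handle $(1+\varepsilon)$-approximate distances.
For exact distances, Bar-Natan et al.~\cite{BCGMW22} give labels of size $\tilde O(n^{2/3})$
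such that $d_f(s,t)$ is determined by the labels of $s$, $t$ and $f$.
The oracles of~\cite{CMT22} also support several failures, which we do not consider here.

\paragraph{Our approach.}
We start from Cabello's idea. Take a piece $Y$ of the graph and a source $s$.
Each boundary vertex of $Y$ becomes a site, weighted by its distance from $s$.
The Voronoi region that contains a vertex $t$ of $Y$ tells us where the shortest path
from $s$ to $t$ enters $Y$ for the last time.
After preprocessing $Y$ once, such a diagram takes space proportional to its number of sites.
As in Gawrychowski et al.~\cite{GMWW18}, we can afford one diagram
for each source and each piece of a recursive division that is close to it in the hierarchy.

If a vertex outside $Y$ fails, the piece stays the same but the weights change.
Storing a diagram for each failure, as is done in~\cite{CMT22}, is too expensive for us.
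Instead, we store for $s$ and $Y$ a family of diagrams, each on a subset of the sites,
in which each site appears $O(\log^2 n)$ times.
The weights are distances that avoid whole subpaths of the shortest-path tree from $s$,
so each diagram is valid for many failures.
We show that a replacement path is either found by $O(\log n)$ of these diagrams,
or it visits one of two known vertices of the original shortest path,
one on each side of the failure. In the latter case we move the source or the target
closer to $f$. A large part of the work is to arrange these moves so that they form
a single chain of logarithmic length, and so that they only use data that we have stored.

Two of the ingredients come from work on arbitrary graphs.
Avoiding subpaths whose ends are at positions that are powers of two
is the method of Demetrescu et al.~\cite{DTCR08}.
Splitting a shortest-path tree recursively at a balanced vertex is common in algorithms
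for single-source replacement paths~\cite{CM20,GV20}.
Our contribution is the family of diagrams in Section~\ref{sec:detours}
and the recursion in Section~\ref{sec:together}.

\paragraph{Assumptions.}
A real number takes one unit of space, and we can add, subtract and compare
such numbers in constant time.
Reweighting with a potential makes all lengths non-negative,
and it changes $d(s,t)$ and $d_f(s,t)$ by the same known amount.
We keep only the shortest of any parallel arcs, fix an embedding,
and add arcs of prohibitively large length until $G$ is a triangulation
in which each edge has both orientations.
An answer that uses one of these arcs is reported as $\infty$.
Finally, we assume that the lengths are positive and that shortest paths \emph{in $G$} are unique.
Replacement paths need not be unique.

\paragraph{Randomization.}
We use randomness only to enforce the last assumption.
Each arc receives a random integer from $\{1,\dots,n^5\}$ as a second coordinate of its length,
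and lengths are compared lexicographically.
By the isolation lemma~\cite{MVV87}, all shortest paths are then unique with high probability.
We check this in $\tilde O(n^2)$ time and repeat if needed.
Thus the answers are always correct, and the bounds on size and query time hold in the worst case.

\paragraph{Roadmap.}
Section~\ref{sec:preliminaries} has the notation and the known results that we use.
In Section~\ref{sec:nofailure} we compute distances when nothing fails.
In Section~\ref{sec:detours} we give the data structure for one source and one piece.
In Section~\ref{sec:together} we combine these structures and prove Theorem~\ref{thm:main}.
The additional steps for the trade-off are in Section~\ref{sec:tradeoff}.
We finish with some open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}
\label{sec:preliminaries}

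The notation $\tilde O(\cdot)$ hides factors that are polylogarithmic in $n$.
We build each data structure both for $G$ and for the graph obtained by reversing all arcs.
Hence each statement below has a \DEF{mirror} version, with the roles of source and target exchanged.

\paragraph{Paths.}
We use $P(s,t)$ for the shortest path from $s$ to $t$ in $G$.
For a path $Q$, we use $|Q|$ for its length and $Q[x,y]$ for its subpath from $x$ to $y$.
The paths $P(s,\cdot)$ form a tree $T_s$ rooted at $s$.
In a rooted tree, each vertex is an ancestor and a descendant of itself.
Note that a subpath of a replacement path is a replacement path for its own endpoints
and the same failure.

\begin{lemma}
\label{le:window}
	Let $Q$ be a replacement path for $(s,v,f)$.
	\begin{enumerate}
	\item[(a)] If $x$ precedes $y$ on $Q$ and $P(x,y)$ avoids $f$, then $Q[x,y]=P(x,y)$.
	\item[(b)] Let $h,f,z$ appear in this order on $P(s,v)$, where $h=f$ or $f=z$ is allowed.
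		If $Q$ contains neither $h$ nor $z$, then $Q$ is disjoint from $P(h,z)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	In (a), the path $P(x,y)$ is available in $G-f$. Therefore $|Q[x,y]|=d(x,y)$,
	and the claim follows from the uniqueness of shortest paths.
	For (b), suppose that $Q$ contains a vertex $x$ of $P(h,z)$. Then $x\ne f$.
	If $x$ is before $f$, then (a) gives $Q[s,x]=P(s,x)$, which contains $h$.
	If $x$ is after $f$, then (a) gives $Q[x,v]=P(x,v)$, which contains $z$.
\end{proof}

\paragraph{Divisions.}
A \DEF{piece} $Y$ is a subgraph of $G$ induced by a set of edges, with both arcs of each edge.
Its \DEF{boundary} $\partial Y$ consists of the vertices of $Y$ that are incident to an edge
not in $Y$. Its \DEF{interior} is $\interior(Y)=V(Y)\setminus\partial Y$.
We use recursive divisions with few holes in the following form.

\begin{theorem}[Klein, Mozes and Sommer~\cite{KMS13}]
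\label{thm:division}
	In $\tilde O(n)$ time we can compute partitions $\mathcal P_0,\dots,\mathcal P_L$
	of the edges of $G$ into pieces, where $2^L=\Theta(n)$, with the following properties.
	\begin{itemize}
	\item The pieces of $\mathcal P_0$ are single edges, and $\mathcal P_L=\{G\}$.
	\item $\mathcal P_\ell$ has $O(n/2^\ell)$ pieces. Each of them has $O(2^\ell)$ vertices
		and $O(2^{\ell/2})$ boundary vertices, and its boundary vertices lie on $O(1)$ of its faces.
	\item For $\ell>0$, each piece of $\mathcal P_\ell$ is the union of $O(1)$ pieces
		of $\mathcal P_{\ell-1}$.
	\end{itemize}
\end{theorem}

The pieces of $\mathcal P_\ell$ have \DEF{level} $\ell$, and all the pieces form a rooted tree.
A vertex is interior to at most one piece of each level.
With search trees of total size $O(n\log n)$ we can test in $O(\log n)$ time
whether a vertex belongs to $V(Y)$ or to $\partial Y$.

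Fix the parameter $q\in[1,\sqrt n]$ and let $\ell_0=\min\{L,\lfloor 2\log_2 q\rfloor\}$.
The pieces of level $\ell_0$ are the \DEF{base pieces}.
Until Section~\ref{sec:tradeoff}, we only use pieces of level at least $\ell_0$.
A vertex is \DEF{marked} if it is on the boundary of some base piece.
An unmarked vertex $v$ is interior to a unique base piece, which we denote by $R_v$.
We use $M(X)$ for the set of marked vertices of a piece $X$.
Note that $\partial X\subseteq M(X)$.

For Theorem~\ref{thm:main} we take $q=1$. The base pieces are then single edges and
\emph{all vertices are marked}. The reader may want to keep this case in mind.

A \DEF{configuration} is a triple $(s,X,Y)$, where $X$ is a piece of level larger than $\ell_0$,
$Y$ is a child of $X$, and $s\in M(X)$.

\begin{lemma}
\label{le:count}
	The sum of $|\partial Y|$ over all configurations $(s,X,Y)$ is $O(n^{3/2}/q)$.
\end{lemma}
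\begin{proof}
	Each vertex of $M(X)$ is on the boundary of a base piece contained in $X$.
	The base pieces have $O(n/q)$ boundary vertices in total, counted with multiplicity.
	Thus $\sum_{X\in\mathcal P_\ell}|M(X)|=O(n/q)$, and level $\ell$ contributes
	$O(2^{\ell/2}n/q)$. The sum over the levels is geometric.
\end{proof}

\paragraph{Voronoi diagrams.}
For a piece $Y$, let $Y^\circ$ be obtained from $Y$ by removing the arcs whose head is in $\partial Y$.
All vertices of a path in $Y^\circ$, except perhaps the first one, are in $\interior(Y)$.

Consider a path in $G$ that ends in $V(Y)$ and is not contained in $\interior(Y)$.
Its last vertex outside $\interior(Y)$ belongs to $\partial Y$, and we call it the \DEF{gate} of the path.
The part of the path from the gate onwards is a path in $Y^\circ$.

For a set of sites $J\subseteq\partial Y$ and weights $\omega\colon J\to\mathbb R_{\ge0}\cup\{\infty\}$,
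we define
\[
	\Vor_Y[J,\omega](t) ~:=~ \min_{u\in J}\bigl(\omega(u)+d_{Y^\circ}(u,t)\bigr),
	\qquad t\in V(Y).
\]
Grouping the vertices of $Y$ by the site that attains the minimum gives
an additively weighted Voronoi diagram. With a slight abuse of terminology,
we also call the function $\Vor_Y[J,\omega]$ a \DEF{diagram}.
We will use point location in such diagrams, implemented on top of
the multiple-source shortest path structure of Klein~\cite{Klein05}.

\begin{theorem}[Gawrychowski et al.~\cite{GMWW18}; see also~\cite{JACM23}]
\label{thm:location}
	Let $H$ be a plane digraph with $m$ vertices and non-negative lengths,
	and let $S$ be a set of vertices on one face.
	There is a data structure of size $O(m\log m)$ with the following property.
	For any $J\subseteq S$ and any weights $\omega$ on $J$, we can compute in $\tilde O(m)$ time
	a representation of the Voronoi diagram that has size $O(|J|)$.
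	Using this representation and the data structure, for any vertex $t$ we can find
	$\min_{u\in J}(\omega(u)+d_H(u,t))$ and a site attaining it in $O(\log^2 m)$ time.
	The data structure is built in $\tilde O(m)$ time.
\end{theorem}

As usual, arcs of prohibitive length take care of unreachable vertices,
and sites of infinite weight are discarded.
We apply Theorem~\ref{thm:location} to $Y^\circ$, for each piece $Y$ and
each of the $O(1)$ faces that contain $\partial Y$. This takes $O(n\log^2 n)$ space in total.
From now on, \emph{a diagram $\Vor_Y[J,\omega]$ is stored in $O(|J|)$ space and evaluated
in $O(\log^2 n)$ time}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distances without failures}
\label{sec:nofailure}

We need some distances in the intact graph. The construction is essentially that of~\cite{GMWW18}.
Since $G$ has no boundary, the case $Z=G$ of the next lemma gives $d(s,v)$
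for each marked $s$ and each vertex $v$.

\begin{lemma}
\label{le:nofailure}
	There is a data structure of size $O((n^{3/2}/q)\log n)$ that,
	given a piece $Z$, a marked vertex $s\in\interior(Z)$ and a vertex $v\in V(Z)$,
	returns $d_{Z^\circ}(s,v)$ in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
	For each configuration $(s,X,Y)$ and each ancestor $Z$ of $X$,
	we store the diagram $\Vor_Y[\partial Y,d_{Z^\circ}(s,\cdot)]$.
	The size follows from Lemma~\ref{le:count}.

	Consider a query. If $v\in\partial Z$, the answer is $\infty$.
	Otherwise take any base piece that contains $v$; it is contained in $Z$.
	Since $s$ is marked, it is not interior to this base piece.
	Let $Y$ be its highest ancestor with $s\notin\interior(Y)$, and let $X$ be the parent of $Y$.
	Then $s\in\interior(X)$ and $Z$ is an ancestor of $X$.
	Each path from $s$ to $v$ has a gate in $\partial Y$, and $Y^\circ$ is a subgraph of $Z^\circ$.
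	Therefore the diagram stored for $(s,X,Y)$ and $Z$ has value $d_{Z^\circ}(s,v)$ at $v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Voronoi diagrams for detours}
\label{sec:detours}

In this section we fix a configuration $(s,X,Y)$.
We are interested in replacement paths that leave the shortest path early and
do not return to it before its gate.
We first decide on which subsets of $\partial Y$ the diagrams are built.

\begin{lemma}
\label{le:split}
	Let $C$ be a set of at least two vertices of a rooted tree.
	There are a vertex $g$ and a partition of $C$ into sets $C'$ and $C''$,
	each of size at most $2|C|/3$, such that
	\begin{enumerate}
	\item[(a)] each vertex of $C'$ is a descendant of $g$;
	\item[(b)] each common ancestor of a vertex of $C'$ and a vertex of $C''$ is an ancestor of $g$.
	\end{enumerate}
\end{lemma}
\begin{proof}
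	Let $g$ be a deepest vertex that has more than $|C|/3$ descendants in $C$.
	Divide these descendants into groups: one group for each child subtree of $g$,
	and the group $\{g\}$ if $g\in C$.
	Add whole groups to $C'$ until $|C'|>|C|/3$, and set $C''=C\setminus C'$.
	If $|C|\ge3$, each group has size at most $|C|/3$, and so $|C'|\le 2|C|/3$.
	If $|C|=2$, then $C'=\{g\}$. In both cases $|C''|<2|C|/3$, and (a) holds.

	Let $v$ be a common ancestor of $x\in C'$ and $y\in C''$.
	Both $v$ and $g$ are ancestors of $x$.
	If $v$ were a proper descendant of $g$, then $x$ and $y$ would belong to the same group,
	which is impossible. This shows (b).
\end{proof}

We apply Lemma~\ref{le:split} recursively in the tree $T_s$, starting with $C=\partial Y$
and stopping at singletons. The sets that arise are called \DEF{clusters}.
Each vertex of $\partial Y$ is in $O(\log n)$ clusters.
For a cluster $C$ with $|C|\ge2$, we write $g_C$, $C'$ and $C''$ for the objects given by the lemma.

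The \DEF{stops} of a path that starts at $s$ are its vertices in $M(X)$.
We number them $0,1,2,\dots$ along the path, so that $s$ is stop $0$.
For a vertex $v$ and an integer $i\ge0$, let $h_i(v)$ be stop number $2^i$ of $P(s,v)$, if it exists.
In that case we define the \DEF{window}
\[
	W_i(v) ~:=~ \text{the set of vertices of } P(h_i(v),v).
\]
Distances in $G-W_i(v)$ to a vertex of $W_i(v)$ are $\infty$.

\begin{theorem}
\label{thm:detours}
	For each configuration $(s,X,Y)$ there is a data structure of size $O(|\partial Y|\log^2 n)$
	that answers the following queries in $O(\log^3 n)$ time.
	We are given a vertex $t\in V(Y)$, a vertex $f\notin\interior(Y)$ on $P(s,t)$,
	the gate $u_0$ of $P(s,t)$, and an integer $i$ such that $h=h_i(u_0)$ exists
	and is not after $f$ on $P(s,t)$.
	The answer is a value $D\ge d_f(s,t)$. If some replacement path for $(s,t,f)$
	contains neither $h$ nor $u_0$, then $D=d_f(s,t)$.
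\end{theorem}

The data structure also has access to those of Theorem~\ref{thm:location} and Lemma~\ref{le:nofailure}.

\begin{proof}
	For each cluster $C$ we store the diagram
	\[
		\Phi_C ~:=~ \Vor_Y[C,\,d(s,\cdot)].
	\]
	For each cluster $C$ with $|C|\ge2$, and with $g=g_C$, we also store
	\begin{itemize}
	\item the value $d(s,g)$ and, for each $u\in C$, the distance from $s$ to
		the lowest common ancestor of $u$ and $g$ in $T_s$;
	\item for each $i$ such that $h_i(g)$ exists, the diagram
		\[
			\Psi_{C,i} ~:=~ \Vor_Y[C,\,d_{G-W_i(g)}(s,\cdot)];
		\]
	\item for each $u\in C$ and each $i$ such that $h_i(u)$ exists, the value
		\[
			e_{C,i}(u) ~:=~ d_{G-W_i(u)}(s,g).
		\]
	\end{itemize}
	A cluster $C$ takes $O(|C|\log n)$ space, and so the total size is $O(|\partial Y|\log^2 n)$.

	Consider a query. Since $f\notin\interior(Y)$, the vertex $f$ is on $P(s,u_0)$,
	and hence $f\in W_i(u_0)$. We get $d(s,f)$ from Lemma~\ref{le:nofailure}.
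	We return the minimum of the following candidates, or $\infty$ if there are none.
	If $s\in\interior(Y)$, one candidate is
	\begin{equation}
		d_{Y^\circ}(s,t).
		\label{eq:inside}
	\end{equation}
	Next, we go through the clusters $C$ with $u_0\in C$ and $|C|\ge2$.
	Let $g=g_C$, and let $\bar C$ be the one of $C'$ and $C''$ that does not contain $u_0$.
	We test whether $f$ is on $P(s,g)$ by comparing $d(s,f)$ with the stored distance
	to the lowest common ancestor of $u_0$ and $g$.
	If $f$ is not on $P(s,g)$, we take the candidate
	\begin{equation}
		\Phi_{\bar C}(t).
		\label{eq:unaffected}
	\end{equation}
	If $f$ is on $P(s,g)$, then $h_i(g)=h$ and $f\in W_i(g)$. In this case we take the two candidates
	\begin{gather}
		\Psi_{C,i}(t),
		\label{eq:avoid}\\
		e_{C,i}(u_0)-d(s,g)+\Phi_{C'}(t).
		\label{eq:through}
	\end{gather}
	There are $O(\log n)$ candidates, and each is evaluated in $O(\log^2 n)$ time.

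	\medskip
	We first show that each finite candidate is the length of a walk from $s$ to $t$ in $G-f$.
	This implies $D\ge d_f(s,t)$.
	Because $f\notin\interior(Y)$, a path in $Y^\circ$ avoids $f$ unless it starts at $f$.
	This settles~\eqref{eq:inside}. For the other candidates,
	it suffices to check that the walk to the chosen site $u$ avoids $f$.
	\begin{itemize}
	\item In~\eqref{eq:unaffected} the walk is $P(s,u)$, where $u\in\bar C$.
		If it contained $f$, then $f$ would be a common ancestor of $u$ and $u_0$.
		By Lemma~\ref{le:split}(b), $f$ would be on $P(s,g)$, contrary to the test.
	\item In~\eqref{eq:avoid} the walk avoids $W_i(g)$, which contains $f$.
	\item In~\eqref{eq:through} we have $u\in C'$, and thus $d(s,u)-d(s,g)=d(g,u)$
		by Lemma~\ref{le:split}(a). The walk consists of a path from $s$ to $g$
		that avoids $W_i(u_0)$, followed by $P(g,u)$.
		The first part avoids $f$, and in particular $f\ne g$.
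		Then $f$ is a proper ancestor of $g$, and $P(g,u)$ avoids $f$ too.
	\end{itemize}

	Now let $Q$ be a replacement path for $(s,t,f)$ that contains neither $h$ nor $u_0$.
	We have to find a candidate that is at most $|Q|$.
	By Lemma~\ref{le:window}(b),
	\begin{equation}
		\text{$Q$ is disjoint from $W_i(u_0)$.}
		\label{eq:disjoint}
	\end{equation}
	If $Q$ is contained in $\interior(Y)$, we use~\eqref{eq:inside}.
	Otherwise $Q$ has a gate $u\ne u_0$, and
	\[
		|Q| ~\ge~ |Q[s,u]|+d_{Y^\circ}(u,t).
	\]
	Let $C$ be the smallest cluster that contains $u$ and $u_0$, and let $g=g_C$.
	Then $u\in\bar C$. If $f$ is not on $P(s,g)$, then~\eqref{eq:unaffected} is at most
	$d(s,u)+d_{Y^\circ}(u,t)\le|Q|$. So assume that $f$ is on $P(s,g)$. There are three cases.
	\begin{itemize}
	\item \emph{$u_0\in C'$.} Then $g$ is on $P(s,u_0)$, and $W_i(g)\subseteq W_i(u_0)$.
		By~\eqref{eq:disjoint} the path $Q[s,u]$ avoids $W_i(g)$.
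		Hence~\eqref{eq:avoid} is at most $|Q|$.
	\item \emph{$u\in C'$ and $Q[s,u]$ does not contain $g$.}
		The vertices $h,f,g$ appear in this order on $P(s,u)$.
		Lemma~\ref{le:window}(b), applied to $Q[s,u]$, shows that this path avoids $W_i(g)$.
		Again~\eqref{eq:avoid} is at most $|Q|$.
	\item \emph{$u\in C'$ and $Q[s,u]$ contains $g$.}
		By~\eqref{eq:disjoint} we have $|Q[s,g]|\ge e_{C,i}(u_0)$. Therefore
		\[
			|Q| ~\ge~ e_{C,i}(u_0)+d(g,u)+d_{Y^\circ}(u,t)
			~\ge~ e_{C,i}(u_0)-d(s,g)+\Phi_{C'}(t),
		\]
		which is~\eqref{eq:through}. \qedhere
	\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An oracle for one failure}
\label{sec:together}

It remains to handle the replacement paths that do visit $h$ or $u_0$.
For a failed vertex $f$ we define
\[
	N(f) ~:=~ \begin{cases}
		\{f\} & \text{if $f$ is marked},\\
		V(R_f) & \text{otherwise}.
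	\end{cases}
\]
A replacement path for $(s,t,f)$ is \DEF{remote} if it is disjoint from $N(f)$.
An \DEF{estimate} for $(s,t,f)$ is a value that is at least $d_f(s,t)$,
and that is equal to $d_f(s,t)$ if there is a remote replacement path.
When $f$ is marked, each replacement path is remote, and so an estimate is the exact distance.

\paragraph{Choosing a piece.}
The next lemma finds a piece that contains one endpoint and is not damaged by the failure.

\begin{lemma}
\label{le:choose}
	Let $s,t\notin N(f)$, and let $X$ be the lowest piece with $s,t\in V(X)$ and $f\in\interior(X)$.
	Then $X$ is not a base piece, and it has a child $Y$ such that $f\notin\interior(Y)$ and
	$Y$ contains $s$ or $t$. We can find $X$ and $Y$ in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
	The pieces that have $f$ in their interior form a path that starts at the root $G$,
	so $X$ is well defined and we find it by walking down this path.
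	If $X$ were a base piece, then $X=R_f$ and $s\in N(f)$.
	If $f$ is interior to no child of $X$, we take a child that contains $t$.
	Otherwise $f$ is interior to exactly one child.
	By the choice of $X$, this child misses $s$ or $t$,
	and we take a child that contains the missing vertex.
\end{proof}

\paragraph{Moving towards the failure.}
We can now describe the recursion.

\begin{theorem}
\label{thm:estimate}
	There is a data structure of size $O((n^{3/2}/q)\log^2 n)$ that,
	given a configuration $(s,X,Y)$, a vertex $t\in V(Y)$ and
	a vertex $f\in\interior(X)\setminus\interior(Y)$,
	returns an estimate for $(s,t,f)$ in $O(\log^5 n)$ time.
	It can be constructed in $\tilde O(n^{5/2}/q)$ expected time.
\end{theorem}
\begin{proof}
	We store the data structure of Lemma~\ref{le:nofailure},
	that of Theorem~\ref{thm:detours} for each configuration, and two more items.
	\begin{itemize}
	\item For each piece $X$, each child $Y$ and each $u\in\partial Y$,
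		we store a tree on $M(X)$ rooted at $u$.
		The parent of $v$ is the next vertex of $M(X)$ on $P(v,u)$.
		Each vertex $v$ keeps its depth, the value $d(v,u)$, and pointers to its ancestors
		$1,2,4,\dots$ steps above it. This gives access to the stops of $P(v,u)$ by their number.
	\item For each configuration $(s,X,Y)$ and each $u\in\partial Y$,
		let $\pi_0=s,\dots,\pi_k=u$ be the stops of $P(s,u)$.
		For all integers $i,j\ge0$ with $2^i\le k-2^j$, we store the length $a_{i,j}(s,u)$
		of a shortest path from $s$ to $u$ that is disjoint from $P(\pi_{2^i},\pi_{k-2^j})$.
	\end{itemize}
	By Lemma~\ref{le:count}, the total size is $O((n^{3/2}/q)\log^2 n)$.
	This also covers the $O(n\log^2 n)$ space used for Theorem~\ref{thm:location}.
	We store $\tilde O(n^{3/2}/q)$ numbers and diagrams.
	Each of them is obtained in $\tilde O(n)$ time, with $O(1)$ shortest-path computations
	and Theorem~\ref{thm:location}. This gives the construction time.

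	A query is answered as follows.
	\begin{enumerate}
	\item If $s\in N(f)$ or $t\in N(f)$, return $\infty$.
	\item Get $d(s,t)$ from Lemma~\ref{le:nofailure} and evaluate the diagram
		$\Phi_{\partial Y}$ of $(s,X,Y)$ at $t$.
		If its value is larger than $d(s,t)$, then $P(s,t)$ is contained in $\interior(Y)$
		and avoids $f$; return $d(s,t)$.
		Otherwise, by uniqueness of shortest paths, the site attaining the minimum
		is the gate $u_0$ of $P(s,t)$.
		Get $d(s,f)$ and $d(f,u_0)$ from Lemma~\ref{le:nofailure} and its mirror version.
		If their sum is larger than $d(s,u_0)$, then $P(s,t)$ avoids $f$; return $d(s,t)$.
	\item Now $f$ is on $P(s,u_0)$. Let $\pi_0=s,\dots,\pi_k=u_0$ be the stops of this path.
		By binary search on the distances to $u_0$, find the last stop $\pi_\alpha$ that is not after $f$
		and the first stop $\pi_\beta$ that is not before $f$.
		If $\beta<k$, set
		\[
			j=\lfloor\log_2(k-\beta)\rfloor \qquad\text{and}\qquad t'=\pi_{k-2^j}.
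		\]
	\item Write $\alpha=2^{i_1}+\dots+2^{i_m}$ with $i_1>\dots>i_m$.
		Set $s_0=s$ and, for $l=1,\dots,m$, let $s_l$ be stop number $2^{i_1}+\dots+2^{i_l}$.
		For each $l$, query Theorem~\ref{thm:detours} for the configuration $(s_{l-1},X,Y)$
		with $t$, $f$, $u_0$ and $i_l$. If the answer is $D_l$, take the candidate
		\begin{equation}
			d(s,s_{l-1})+D_l.
			\label{eq:long}
		\end{equation}
		If $\beta<k$, also take the candidate
		\begin{equation}
			d(s,s_{l-1})+a_{i_l,j}(s_{l-1},u_0)+d(u_0,t).
			\label{eq:table}
		\end{equation}
	\item If $\beta<k$ and $t'\notin N(f)$, apply Lemma~\ref{le:choose} to $(s,t',f)$
		to get pieces $X'$ and $Y'$.
		Compute an estimate $D'$ for $(s,t',f)$ recursively with these pieces,
		using the mirror version if $t'\notin V(Y')$. Take the candidate
		\begin{equation}
			D'+d(t',t).
			\label{eq:recursive}
		\end{equation}
	\item Return the smallest candidate.
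	\end{enumerate}
	Both $s$ and $t'$ are marked, so the call in Step~5 is a valid query in either direction.
	The distances in~\eqref{eq:long}--\eqref{eq:recursive} all have a marked source
	and are given by Lemma~\ref{le:nofailure}.

	\medskip
	\emph{Correctness.} Steps~1 and~2 clearly return estimates. Assume that we reach Step~3.
	We claim that
	\begin{equation}
		\pi_\alpha,\pi_\beta\in N(f).
		\label{eq:near}
	\end{equation}
	If $f$ is marked, then it is a stop and $\pi_\alpha=\pi_\beta=f$.
	Otherwise, follow $P(s,u_0)$ from $f$ in either direction. Since $s$ and $u_0$ are marked,
	we reach $\partial R_f$, and before that we only see unmarked vertices.
	The piece $R_f$ is contained in $X$, so the vertex we reach is a stop.
	This proves~\eqref{eq:near}. It also shows that $\pi_\alpha$ and $\pi_\beta$ are
	the marked vertices closest to $f$ on the path, whatever $X$ is.

	Since $s\notin N(f)$, we have $\alpha\ge1$ and $m\ge1$.
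	The vertex $s_l$ is stop number $2^{i_l}$ of $P(s_{l-1},u_0)$, and it is not after $f$.
	Thus the queries in Step~4 are valid.
	When $\beta<k$, the vertex $t'$ is not before $f$. Hence the value $a_{i_l,j}(s_{l-1},u_0)$
	is defined, and the subpath that it avoids is $P(s_l,t')$, which contains $f$.

	The paths $P(s,s_{l-1})$ avoid $f$. So does $P(u_0,t)$ when $\beta<k$,
	and so does $P(t',t)$ when Step~5 is executed.
	By induction on the depth of the recursion, which we bound below,
	each candidate is at least $d_f(s,t)$.

	Let $Q$ be a remote replacement path for $(s,t,f)$.
	It contains $s_0$ and, by~\eqref{eq:near}, it does not contain $s_m=\pi_\alpha$.
	Choose $l$ such that $Q$ contains $s_{l-1}$ but not $s_l$.
	By Lemma~\ref{le:window}(a), $Q$ starts with $P(s,s_{l-1})$.
	The rest of $Q$ is a replacement path for $(s_{l-1},t,f)$. We distinguish three cases.
	\begin{itemize}
	\item \emph{$Q$ does not contain $u_0$.}
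		By Theorem~\ref{thm:detours}, the candidate~\eqref{eq:long} is equal to $|Q|$.
	\end{itemize}
	If $Q$ contains $u_0$, then $u_0\ne\pi_\beta$ by~\eqref{eq:near}, and so $\beta<k$.
	In particular, $t'$ is defined.
	\begin{itemize}
	\item \emph{$Q$ contains $u_0$ but not $t'$.}
		Lemma~\ref{le:window}(b), applied to $Q[s_{l-1},u_0]$,
		shows that this subpath is disjoint from $P(s_l,t')$.
		Hence~\eqref{eq:table} is at most $|Q|$.
	\item \emph{$Q$ contains $u_0$ and $t'$.}
		Then $t'\notin N(f)$, and $Q[s,t']$ is a remote replacement path for $(s,t',f)$.
		By induction $D'=|Q[s,t']|$, and hence~\eqref{eq:recursive} is at most $|Q|$.
	\end{itemize}
	In each case the smallest candidate is $d_f(s,t)$.

	\medskip
	\emph{Running time.} Each call makes at most one recursive call.
	Without it, a call takes $O(\log^4 n)$ time,
	dominated by $O(\log n)$ queries to Theorem~\ref{thm:detours}.

	The recursive calls work on nested subpaths of the original path $P(s,t)$, all of which contain $f$.
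	Let $x$ and $y$ be the vertices $\pi_\alpha$ and $\pi_\beta$ of the first call.
	For each call, let $\mu^-$ be the number of vertices of $M(X)$ that lie before $x$ on its path,
	and let $\mu^+$ be the number of those that lie after $y$. Here $X$ is the piece of that call.
	In Step~5 we have $s,t'\in V(X)$ and $f\in\interior(X)$, and therefore $X'$ is a descendant of $X$.
	Thus $M(X')\subseteq M(X)$, and neither $\mu^-$ nor $\mu^+$ increases.
	A call in the original direction that recurses has $\mu^+\ge k-\beta\ge1$,
	and in the next call $\mu^+$ is at most
	\[
		k-\beta-2^j ~<~ (k-\beta)/2.
	\]
	In the same way, a mirror call that recurses has $\mu^-\ge1$ and halves $\mu^-$.
	It follows that there are $O(\log n)$ calls.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We use Theorem~\ref{thm:estimate} with $q=1$.
	All vertices are marked, and so each estimate is exact.
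	Given $(s,t,f)$, we return $\infty$ if $f\in\{s,t\}$.
	Otherwise we get $X$ and $Y$ from Lemma~\ref{le:choose}.
	If $t\in V(Y)$, we make a query with the configuration $(s,X,Y)$.
	If not, then $s\in V(Y)$, and we make a mirror query with the configuration $(t,X,Y)$.
\end{proof}

The same bounds hold when an arc fails or changes its length.

\begin{corollary}
\label{cor:arc}
	Within the bounds of Theorem~\ref{thm:main} we can answer the following queries.
	Given vertices $s$ and $t$, an arc $e$, and a value $\lambda\in\mathbb R\cup\{\infty\}$
	that creates no negative cycle as the length of $e$,
	return the distance from $s$ to $t$ when $e$ has length $\lambda$.
\end{corollary}
\begin{proof}
	We subdivide each arc before building the oracle.
	A failure of the vertex that subdivides $e$ then gives the distances in $G-e$.
	If $e$ goes from $x$ to $y$, the answer is the minimum of
	$d_{G-e}(s,t)$ and $d_{G-e}(s,x)+\lambda+d_{G-e}(y,t)$.
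\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trading query time for space}
\label{sec:tradeoff}

For general $q$, two things are missing. The endpoints of a query may be unmarked,
and a replacement path need not be remote.
We deal with both by searching inside a base piece, in the manner of~\cite{CMT22}.
Here we also use the pieces of level smaller than $\ell_0$.

For a piece $Y$, let $K(Y)$ be the complete digraph on $\partial Y$ in which the arc from $u$ to $v$
has the length of a shortest path from $u$ to $v$ in $Y$ with no inner vertex in $\partial Y$.
Define $K^{\mathrm{ext}}(Y)$ in the same way, using paths in $G-E(Y)$.
These are the strictly internal and strictly external dense distance graphs of~\cite{CMT22}.
Their Monge structure allows for a fast implementation of Dijkstra's algorithm.

\begin{theorem}[Fakcharoenphol and Rao~\cite{FR06}; see~\cite{CMT22,KMNS17} for this form]
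\label{thm:FR}
	Each of the graphs $K(Y)$ and $K^{\mathrm{ext}}(Y)$ can be preprocessed
	in $\tilde O(|\partial Y|^2)$ time and space such that the following holds.
	On the union of any collection of these graphs that has $b$ vertices, counted with multiplicity,
	Dijkstra's algorithm can be run in $\tilde O(b)$ time.
	We may give arbitrary initial values to the vertices and forbid the use of some vertices.
\end{theorem}

\begin{lemma}
\label{le:local}
	There is a data structure of size $\tilde O(n)$ for the following queries.
	We are given a base piece $R$, vertices $s,t,f$,
	and an initial value $\iota(x)$ for each vertex $x$ of
	\[
		U~:=~\bigl(\partial R\cup(\{s,t\}\cap V(R))\bigr)\setminus\{f\}.
	\]
	In $\tilde O(q)$ time it returns, for all $y\in U$, the value $\min_{x\in U}(\iota(x)+d_{R-f}(x,y))$.
	If $f\in\interior(R)$, it can also return these values with $d_f$ in place of $d_{R-f}$.
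\end{lemma}
\begin{proof}
	We store $K(Y)$ for all pieces of level at most $\ell_0$,
	and $K^{\mathrm{ext}}(R)$ for all base pieces. Each level takes $\tilde O(n)$ space.

	For a query, consider the maximal descendants of $R$ that have none of $s,t,f$ in their interior.
	Since single edges have empty interior, these pieces partition the edges of $R$.
	Each of them is $R$ itself or a child of a piece that has $s$, $t$ or $f$ in its interior.
	Thus there are $O(1)$ of them per level, and they have $O(q)$ boundary vertices in total.
	Each vertex of $U$ is a boundary vertex of one of them, and $f$ is interior to none of them.
	Consequently, the union of their graphs $K(\cdot)$, with $f$ forbidden,
	has the same distances between the vertices of $U$ as $R-f$.
	If $f\in\interior(R)$ and we add $K^{\mathrm{ext}}(R)$, we get the distances of $G-f$.
	We conclude with Theorem~\ref{thm:FR}.
\end{proof}

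\begin{lemma}
\label{le:outside}
	There is a data structure of size $O(n^{3/2}/q)$ that, given a base piece $R$,
	a vertex $a\in\partial R$ and a vertex $v\notin\interior(R)$,
	returns $d_{G-E(R)}(a,v)$ and $d_{G-E(R)}(v,a)$ in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
	By symmetry it suffices to consider the first distance.
	Let $\mathcal Y_R$ be the set of pieces that are not ancestors of $R$
	but whose parent is a proper ancestor of $R$.
	These pieces partition the edges of $G-E(R)$, and they have $O(\sqrt n)$ boundary vertices in total.
	For each of the $O(n/q)$ pairs $(R,a)$ and each $Y\in\mathcal Y_R$,
	we store the diagram $\Vor_Y[\partial Y,d_{G-E(R)}(a,\cdot)]$.

	The vertex $v$ belongs to some base piece other than $R$.
	Walking up from that piece, we find a piece $Y\in\mathcal Y_R$ that contains $v$.
	Since $a$ is incident to an edge of $R$, it is not interior to $Y$.
	Hence each path from $a$ to $v$ has a gate in $\partial Y$.
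	As $Y^\circ$ is a subgraph of $G-E(R)$, the diagram for $Y$ gives the distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
	We store the data structures of Theorem~\ref{thm:estimate} and
	Lemmas~\ref{le:local} and~\ref{le:outside}. Their total size is $\tilde O(n^{3/2}/q)$.
	Each stored number or diagram is computed in $\tilde O(n)$ time,
	which gives the construction time.
	For a query $(s,t,f)$ with $f\notin\{s,t\}$, we return the smaller of two upper bounds on $d_f(s,t)$.
	The first is exact if some replacement path meets $N(f)$,
	and the second is exact if some replacement path is remote.

	The first bound is needed only if $f$ is unmarked. Let $R=R_f$.
	If $s\in V(R)$, we set $\iota(s)=0$.
	Otherwise we set $\iota(a)=d_{G-E(R)}(s,a)$ for each $a\in\partial R$, using Lemma~\ref{le:outside}.
	All other initial values are $\infty$.
	Let $\delta(\cdot)$ be the values that Lemma~\ref{le:local} returns for the distances $d_f$.
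	The bound is $\delta(t)$ if $t\in V(R)$, and otherwise it is
	\[
		\min_{a\in\partial R}\bigl(\delta(a)+d_{G-E(R)}(a,t)\bigr).
	\]
	Since $f$ is isolated in $G-E(R)$, a finite bound is the length of a walk that avoids $f$.
	If a replacement path meets $V(R)$, then its parts before the first vertex
	and after the last vertex in $V(R)$ use no edge of $R$, and so the bound is exact.

	The second bound is needed only if $s,t\notin N(f)$.
	We get $X$ and $Y$ from Lemma~\ref{le:choose}, and by symmetry we assume that $t\in V(Y)$.
	If $s$ is marked, the bound is the estimate of Theorem~\ref{thm:estimate}.
	Otherwise, the base piece $R_s$ is contained in $X$.
	With Lemma~\ref{le:local} we compute $d_{R_s-f}(s,a)$ for all $a\in\partial R_s\setminus\{f\}$.
	For each such $a$, the triple $(a,X,Y)$ is a configuration,
	and Theorem~\ref{thm:estimate} gives an estimate $D_a$ for $(a,t,f)$.
	The bound is the minimum of the values $d_{R_s-f}(s,a)+D_a$
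	and, if $t\in V(R_s)$, of $d_{R_s-f}(s,t)$.
	All these values are at least $d_f(s,t)$.
	A remote replacement path either stays in $\interior(R_s)$ or has a first vertex $a$ in $\partial R_s$.
	In the latter case its part after $a$ is a remote replacement path for $(a,t,f)$.
	In both cases the bound is exact.

	Altogether we make two queries to Lemma~\ref{le:local}
	and $O(q)$ queries of polylogarithmic cost.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

Up to logarithmic factors, our bounds on size and query time are those that
Gawrychowski et al.~\cite{GMWW18} obtain without failures.
We do not reach the almost-linear size of the later oracles~\cite{JACM23}.
Those use Voronoi diagrams in the complement of a small piece around the source.
That complement usually contains the failed vertex,
while all our diagrams live in pieces that the failure leaves intact.
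It remains open whether size $n^{1+o(1)}$ and query time $n^{o(1)}$ can be achieved
for one failure in planar digraphs.

The same restriction stops us at one failure.
With two failures, one may be next to $s$ and the other next to $t$.
Then the only intact pieces around the endpoints are small and far from each other,
and we cannot afford diagrams for all such pairs.

Finally, our construction computes each stored weight from scratch,
and it is slower than the construction of the quadratic-size oracle of~\cite{BK09}.
The diagrams themselves can be built quickly~\cite{MP26},
so the difficulty is to compute the distances that avoid a window.
It would be interesting to bring the construction time down to $\tilde O(n^{3/2})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
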